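\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\pt}{\partial_t}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{\bf Instantaneous inflation for the Ricci flow\\
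in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $L^1-L^\infty$ smoothing estimate for the Ricci flow on surfaces has no counterpart in any dimension $n\geq 3$: even two-sided pointwise bounds on the initial metric give no control on the volume at later times. Every metric on a closed manifold is a limit in all $L^p$, $p<\infty$, of uniformly bi-Lipschitz metrics whose Ricci flows stay smooth but expand instantly by an unbounded factor. More precisely, every Ricci flow on the manifold, once scaled up, is a limit of flows with such initial data, and the bi-Lipschitz constant depends only on $n$. The construction also shows that every Ricci flow on a closed manifold of dimension at least three can be approximated by Ricci flows that emerge from a single point.
\end{abstract}

\section{Introduction}
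\label{intro}

\begin{thm}
\label{mainthm}
Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n\geq 3$, and set $\La:=e^{800n}$. Then there is a sequence of smooth Ricci flows $g_j(t)$ on $M$, $t\in[0,1]$, such that
\begin{equation}
\label{data}
g_0\leq g_j(0)\leq \La g_0
\qquad\text{and}\qquad
g_j(0)\to g_0\ \text{ in $L^p$ for every }p<\infty,
\end{equation}
while for every $t\in(0,1]$ and every nonempty open set $U\subset M$ we have
$$\vol_{g_j(t)}(U)\to\infty .$$
Moreover, $\sup_{M\times[0,1]}t|\Rm_{g_j(t)}|\to0$.
\end{thm}

Nothing of this kind can happen on a surface. Topping and Yin \cite{TY1} proved that after a waiting time proportional to the initial area, the conformal factor of a two-dimensional Ricci flow obeys a local upper bound that involves neither the initial curvature nor the boundary behaviour. Their estimate led to a well-posedness theory in which the initial data is an arbitrary nonatomic Radon measure \cite{TY2,TY3}. One would like to know how much of this survives in higher dimensions. About the weakest statement one could ask for is an $L^\infty-L^1$ estimate, bounding the volume of a smooth flow in terms of pointwise bounds on the initial metric and its inverse. Theorem \ref{mainthm} rules this out, on every closed manifold and near every metric.

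The question is also basic to the theory of Ricci flow with bounded measurable initial data. Simon \cite{Simon} showed that a bi-Lipschitz bound persists for a definite time, in DeTurck gauge, if its constant is close enough to $1$. This small-data theory was developed by Schn\"urer, Schulze and Simon \cite{SSS}, Koch and Lamm \cite{KL} and Burkhardt-Guim \cite{BG}; see \cite{CLL} for a recent extension. Large bi-Lipschitz constants were treated by Lamm and Simon \cite{LS}, Chu and Lee \cite{CL} and Lee and Liu \cite{LL}, in each case under an integral hypothesis on derivatives of the initial metric. Our theorem shows that without smallness or some additional hypothesis, the a priori bound on which these results rest is false. It is false even if one assumes that the flow exists and satisfies $|\Rm|\leq\ep/t$ for arbitrarily small $\ep$, so the obstruction is unrelated to neck pinches or other singularities.

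The expansion can be sustained over infinitely many scales, which gives our second result.

\begin{thm}
\label{pointthm}
Let $h(t)$, $t\in[0,T]$, be a smooth Ricci flow on a closed manifold $M$ of dimension $n\geq3$. For every sufficiently small $\al>0$ there are a smooth Ricci flow $g_\al(t)$, $t\in(0,T]$, and a time $t_\al>0$ such that for each $t\in(0,t_\al]$ the metric $g_\al(t)$ is isometric to one lying between
$$\La^{-1}(t/t_\al)^\al\, h(0)\qquad\text{and}\qquad \La\,(t/t_\al)^\al\, h(0),$$
and such that $g_\al\to h$ smoothly locally on $M\times(0,T]$ as $\al\downarrow0$.
\end{thm}

Thus Ricci flows that emerge from a point are dense, whatever the topology of $M$. By contrast, a closed surface carries a Ricci flow whose area tends to zero as $t\downarrow 0$ only if its Euler characteristic is negative, and the area is then linear in $t$. Section \ref{pointsect} contains a more detailed statement, and a version on $\R^n$ showing that the stability of Euclidean space \cite{SSS,KL} fails for large bounded perturbations.

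The full form of the main theorem says that we can prescribe the geometry that the expansion produces. Neither the constant $\La$ nor the limit of the initial data depends on our choice.

\begin{thm}
\label{mainthmstrong}
Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n\geq3$, and let $h$ be any smooth metric on $M$. Then there exists $c_0<\infty$ with the following property. If $c\geq c_0$ and $h_c(t)$, $t\in[0,T]$, is a smooth Ricci flow with $h_c(0)=c\,h$, then there are smooth Ricci flows $g_j(t)$, $t\in[0,T]$, satisfying \eqref{data}, and diffeomorphisms $\varphi_j$ of $M$ converging uniformly to the identity, such that
$$\varphi_j^*g_j\to h_c\qquad\text{smoothly locally on }M\times(0,T].$$
Moreover, $|\Rm_{g_j(t)}|\leq 2\sup|\Rm_{h_c}|+\ep_j/t$ with $\ep_j\to0$.
\end{thm}

\begin{rmk}
The conditions \eqref{data} imply that the initial volume measures converge to that of $g_0$. They also imply that the initial distance functions converge uniformly, as one sees by averaging the lengths of a thin family of curves around a minimising $g_0$-geodesic. Uniformly bi-Lipschitz convergence in measure is strong enough to preserve nonnegative scalar curvature \cite{MY}.
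\end{rmk}

Theorem \ref{mainthm} is obtained by taking $h=g_0$ and $T=1$. For large $c$, the flow $h_c$ exists on $[0,1]$ and satisfies $h_c(t)\geq \frac c2g_0$ and $|\Rm_{h_c}|\leq C/c$. For each large integer $c$, select a member of the sequence in Theorem \ref{mainthmstrong} for which $\ep_j$, $\|g_j(0)-g_0\|_{L^1}$ and the displacement of $\varphi_j$ are at most $1/c$, and $\varphi_j^*g_j(t)\geq\frac c4g_0$ for $t\in[1/c,1]$. As $c\to\infty$, the selected flows have all the required properties.

\begin{rmk}
\label{sharp_rmk}
We have made no attempt to optimise $\La$, but by \cite{Simon} it cannot be taken close to $1$. Also, the initial scalar curvatures in Theorem \ref{mainthm} must be unbounded below, because if $R\geq-\kappa$ at time zero then the maximum principle shows that the volume grows by a factor of at most $(1+2\kappa t/n)^{n/2}$. We will see in Remark \ref{powerrmk} that a positive power of $\kappa t$ is unavoidable in this estimate, even for uniformly bi-Lipschitz data. Our results concern a priori estimates and stability; they do not assert that some fixed $L^\infty$ metric admits no Ricci flow.
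\end{rmk}

\section{Proof of the main theorem}
\label{proofsect}

The metric $dx^2+e^{2u(x)}dy^2+e^{-2u(x)}dz^2$ on a three-torus has the Euclidean volume form and scalar curvature $-2(u')^2$, so it gains volume as the Ricci flow flattens it. Such symmetric flows were studied in \cite{CIJ,LoS}, and the effect of smoothing on volume is familiar in cosmology \cite{BC}. A single small oscillation gains very little. Our task is to arrange that each oscillation, as it decays, helps to build a slower one around a larger metric, and that this happens at every point and arbitrarily many times, while the initial data stays in a fixed bounded set.

We design the flow backwards in time, from coarse scales to fine. The addition of one-dimensional oscillations in stages comes from convex integration \cite{Nash,MS}. Transfer from high to low frequencies was used to prove norm inflation for the Navier--Stokes equations by Bourgain and Pavlovi\'c \cite{BP}, and has been iterated over many scales by Coiculescu and Palasek \cite{CP,Palasek}. Choosing each oscillation tangent to a level set, so that its sign does not matter, is the strategy in the game of Kohn and Serfaty \cite{KS}. What is specific to the Ricci flow is the formula \eqref{Ddiag} and the barrier \eqref{Phidef}. A fixed point argument then turns the backward design into an exact solution with a fixed ratio between consecutive scales.

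\subsection{Reduction of the problem}
\label{reduction_sect}

From now on, $\nabla$, volumes and norms refer to $g_0$, except that the curvature of a metric is measured with that metric. A \emph{Ricci--DeTurck flow} is a solution of
\begin{equation}
\label{RDT}
\pt g=-2\Ric_g+\mathrm{Lie}_Xg,\qquad X^k:=g^{ij}\big(\Gamma^k_{ij}(g)-\Gamma^k_{ij}(g_0)\big).
\end{equation}
If $\chi_t$ is the flow of $-X$, then $\chi_t^*g(t)$ is a Ricci flow. If $g(t)$ solves \eqref{RDT}, then so does $\mu g(t/\mu)$ for each $\mu>0$, with the same background $g_0$. We will prove the following.

\begin{prop}
\label{key_prop}
Given $(M,g_0)$ and $h$ as in Theorem \ref{mainthmstrong}, there exists $c_0$ such that for each $c\geq c_0$ there are smooth Ricci--DeTurck flows $\tilde g_j(t)$, $t\in[0,\tau_j]$, with $\tau_j\to0$, whose initial metrics satisfy \eqref{data}, and for which
$$\sup_M|\tilde g_j(\tau_j)-c\,h|\to0,\qquad
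\sup_{M\times[0,\tau_j]}t|\Rm_{\tilde g_j(t)}|\to0,\qquad
\int_0^{\tau_j}\sup_M|X|\,dt\to0 .$$
\end{prop}

To continue these flows beyond time $\tau_j$ we use the $C^0$ stability of the Ricci flow, which goes back to \cite{Simon,KL}. The following form is from \cite[\S3]{BG}.

\begin{thm}
\label{stability}
Let $\bar g(t)$, $t\in[0,T]$, be a smooth Ricci flow on a closed manifold. There are $\ep_1>0$, $T_1\in(0,T]$ and constants $C_l$ such that if $\hat g(0)$ is a smooth metric with $\ep:=\sup|\hat g(0)-\bar g(0)|\leq\ep_1$, then the solution $\hat g(t)$ of \eqref{RDT}, with $\bar g(t)$ in place of $g_0$, exists on $[0,T_1]$ and satisfies $|\nabla^l(\hat g-\bar g)|\leq C_l\,\ep\, t^{-l/2}$ for all $l\geq0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{mainthmstrong}, given Proposition \ref{key_prop}]
Let $g_j(t)$ be the Ricci flow starting at $\tilde g_j(0)$. Then $g_j(\tau_j)=\chi_j^*\tilde g_j(\tau_j)$ for diffeomorphisms $\chi_j$ converging uniformly to the identity. Apply Theorem \ref{stability} with $\bar g=h_c$ and $\hat g_j(0)=\tilde g_j(\tau_j)$. By continuous dependence on smooth data after time $T_1$, the flows $\hat g_j$ exist on $[0,T]$ for large $j$, and converge to $h_c$ smoothly locally on $M\times(0,T]$.

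Let $\psi_{j,t}$ be the corresponding DeTurck diffeomorphisms, with $\psi_{j,0}$ the identity. Their speed is $o(1)t^{-1/2}$, so they converge uniformly to the identity, and $\psi_{j,t}\circ\psi_{j,T}^{-1}$ does so smoothly locally on $M\times(0,T]$. Since
$$g_j(\tau_j+t)=(\psi_{j,t}\circ\chi_j)^*\hat g_j(t),$$
we may take $\varphi_j:=(\psi_{j,T}\circ\chi_j)^{-1}$. The curvature bound follows from Proposition \ref{key_prop} on $[0,\tau_j]$, from the doubling-time estimate on $[\tau_j,2\tau_j]$, and from the estimates for $\hat g_j$ afterwards.
\end{proof}

The rest of this section proves Proposition \ref{key_prop}, using three lemmas whose proofs are postponed to Section \ref{proofs_of_lemmas}. There is one small parameter, the amplitude $a>0$, and we always write
$$\de:=a^{5/2}.$$
Constants $C$, and those implicit in $O(\cdot)$, may depend on $M$, $g_0$, $h$ and on the compact sets and finite lists of waves introduced below. They never depend on $a$ or on the number of stages in the construction.

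\subsection{Waves and the effect they leave behind}

In local coordinates, \eqref{RDT} takes the form \cite{Shi}
\begin{equation}
\label{local}
\pt g=g^{kl}\pl_k\pl_lg+Q_g(\pl g)+E,
\end{equation}
where
\begin{equation}
\label{Qdef}
\begin{aligned}
Q_g(\pl g)_{ij}=\tfrac12g^{kl}g^{pq}\big(&\pl_ig_{pk}\pl_jg_{ql}+2\pl_kg_{jp}\pl_qg_{il}-2\pl_kg_{jp}\pl_lg_{iq}\\
&-2\pl_jg_{pk}\pl_lg_{iq}-2\pl_ig_{pk}\pl_lg_{jq}\big).
\end{aligned}
\end{equation}
The term $E$ is a sum of contractions of copies of $g$ and $g^{-1}$ with $\Gamma\otimes\pl g$, $\pl\Gamma$ or $\Gamma\otimes\Gamma$, where $\Gamma$ denotes the Christoffel symbols of $g_0$.

Let $\cP\subset\mathrm{Sym}^2T^*M$ be the bundle of positive definite forms. We need the following version of the standard interior estimates \cite{Shi,Simon}.

\begin{lemma}
\label{interior}
For each compact $\cK\subset\cP$ there are $\ep_0>0$ and constants $C_l$ with the following property. Let $\ga$ be a smooth metric with values in $\cK$, and let $g$ be a smooth Ricci--DeTurck flow with
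$$|g-\ga|+\rho|\nabla\ga|+\rho^2\leq\ep\leq\ep_0\qquad\text{on }M\times[t-\rho^2,t].$$
Then $|\nabla^lg(t)|\leq C_l\,\ep\rho^{-l}$ for all $l\geq1$.
\end{lemma}

Suppose that $G\in\cP$, that $\xi\neq0$ is a covector and that $H$ is a symmetric form, all at the same point. Raising indices with $G$, define
\begin{equation}
\label{Ddef}
q:=\frac{Q_G(\xi\otimes H)}{|\xi|_G^2},\qquad
B:=\frac{H(\xi,\xi)}{|\xi|^2_G}H,\qquad
D:=\tfrac14\big(q+B+H^2\big),
\end{equation}
where $H^2:=HG^{-1}H$. The form $D$ is quadratic in $H$. As we will see, $a^2D$ is what the metric gains during the decay of an oscillation of amplitude $aH$ in the direction $\xi$.

We only need to compute $D$ in one situation. Let $\omega^1,\dots,\omega^n$ be a $G$-orthonormal coframe, and suppose that $\xi=\omega^1$ and $H=\sum_ib_i\,\omega^i\otimes\omega^i$ for some $b\in\R^n$. The third term in the bracket in \eqref{Qdef} contributes $-2H^2$. The other four contribute $|b|^2$, $2b_1^2$, $-2b_1^2$ and $-2b_1^2$ times $\omega^1\otimes\omega^1$. Therefore $q=\frac12(|b|^2-2b_1^2)\,\omega^1\otimes\omega^1-H^2$, and
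\begin{equation}
\label{Ddiag}
D=\tfrac18\big(|b|^2-2b_1^2\big)\,\omega^1\otimes\omega^1+\tfrac14b_1H .
\end{equation}

A \emph{wave} is a pair $(f,H)$, where $f\in C^\infty(M)$ and $H:\cP\to\mathrm{Sym}^2T^*M$ is a smooth fibre-preserving map of compact support, such that $df\neq0$ at the base point of every element of that support. Taking $\xi=df$ in \eqref{Ddef} makes $D$ a smooth, compactly supported map on $\cP$ as well. For $G\in\cP$ and $\theta\in\R$ we set
\begin{equation}
\label{Wdef}
W(G,\theta):=G+a\sin\theta\,H+a^2\big(\tfrac12\sin^2\theta\,H^2-D\big),
\end{equation}
with $H$ and $D$ evaluated at $G$.

Fix a nonnegative radial function $\varrho\in C_c^\infty(\R^n)$ with integral one. For small $r>0$ we mollify a tensor field $v$ at scale $r$ by
$$P_rv(x):=\int_{T_xM}\varrho(z)\,v(\exp_x(rz))\,dz,$$
where the value of $v$ is parallel transported back to $x$ along the geodesic. This operator has a smooth kernel, with $|P_rv|\leq\sup|v|$ and $|\nabla P_rv|\leq Cr^{-1}\sup|v|$.

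The next lemma says that the flow undoes the operation $W$. It tolerates an error of size $\de$ in the initial data, however rough, provided that the local average of the error has been removed.

\begin{lemma}
\label{onestep}
Given a wave $(f,H)$ and a compact $\cK\subset\cP$, the following holds for all sufficiently small $a$. Let $0<r\leq a^{50}$, let $\ga$ be a smooth metric with values in $\cK$ and $r|\nabla\ga|\leq a^{50}$, and let $v$ be a smooth symmetric $2$-tensor with $|v|\leq\de$. Then the Ricci--DeTurck flow with
$$g(0)=W(\ga,f/r)+v-P_rv$$
exists on $[0,r^2/a]$, and
$$|g(t)-\ga|\leq Ca\quad\text{for all }t\in[0,r^2/a],\qquad |g(r^2/a)-\ga|\leq\de .$$
\end{lemma}

\subsection{Cascades}

Let $K$ be a positive integer or $\infty$. Suppose that for each integer $1\leq k\leq K$ we are given a wave $(f_k,H_k)$, drawn from a fixed finite list, and a number $\eta_k\in[0,a^2]$. Write $W_k$ for the corresponding operation \eqref{Wdef}, and for $k\geq 0$ define
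$$r_k:=a^{60k},\qquad \mu_k:=e^{-(\eta_1+\dots+\eta_k)},\qquad t_k:=\sum_{k<l\leq K}\mu_{l-1}\frac{r_l^2}{a}.$$
These will be the wavelength, the size of the metric and the starting time of the $k$th stage. Note that larger $k$ corresponds to earlier time.

A \emph{cascade} is a sequence of smooth metrics $\ga_0=h,\ga_1,\ga_2,\dots$, ending at or before the index $K$, such that
\begin{equation}
\label{cascade}
\big|\ga_k-e^{\eta_k}W_k(\ga_{k-1},f_k/r_k)\big|\leq\de\qquad\text{for each }k\geq1 .
\end{equation}
This is a pointwise condition that makes no reference to the flow.

\begin{prop}
\label{shadow}
Fix $h$, the finite list of waves and a compact $\cK\subset\cP$, and let $a$ be sufficiently small in terms of these. Suppose that every cascade takes its values in $\cK$. Then there are a cascade $(\ga_k)$ of full length with $|\nabla\ga_k|\leq C/r_k$, and a smooth Ricci--DeTurck flow $g(t)$ on $(0,t_0]$, smooth on $[0,t_0]$ if $K<\infty$, such that
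\begin{equation}
\label{hit}
|\mu_k^{-1}g(t_k)-\ga_k|\leq\de\qquad\text{for all }k\geq 0.
\end{equation}
For $k\geq 1$, $l\geq 1$ and positive $t\in[t_k,t_{k-1}]$, this flow satisfies
\begin{equation}
\label{bounds}
|\mu_k^{-1}g(t)-\ga_k|\leq Ca,\qquad
|\nabla^lg(t)|\leq C_l\,a\mu_k\Big(\frac{\mu_k}t\Big)^{l/2},\qquad
|\Rm_{g(t)}|\leq\frac{Ca}t ,
\end{equation}
and moreover $\int_0^{t_0}\sup_M|X|\,dt\leq Cr_1$.
\end{prop}

\begin{proof}
The idea is to guess the error $v_k$ that the finer stages will leave at time $t_k$, to subtract its local average in advance, and to find a guess that comes true.

Let $\mathcal V$ be the set of sequences $(v_k)_{1\leq k\leq K}$ of smooth symmetric $2$-tensors with $|v_k|\leq\de$. It is a closed convex subset of a countable product of Fr\'echet spaces. Given $(v_k)\in\mathcal V$, define $\ga_0:=h$ and
$$\ga_k:=e^{\eta_k}W_k(\ga_{k-1},f_k/r_k)-P_{r_k}v_k .$$
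By induction this is a cascade, and so takes values in $\cK$. Differentiating gives
$$r_k|\nabla\ga_k|\leq Cr_k\big(1+|\nabla\ga_{k-1}|\big)+Ca .$$
For small $a$ it follows inductively that $r_k|\nabla\ga_k|\leq\max\{1,\sup|\nabla h|\}$ for all $k\geq0$. In particular $r_k|\nabla\ga_{k-1}|\leq a^{50}$.

With $v:=e^{-\eta_k}v_k$ we have
$$\mu_k(\ga_k+v_k)=\mu_{k-1}\big(W_k(\ga_{k-1},f_k/r_k)+v-P_{r_k}v\big).$$
By Lemma \ref{onestep}, rescaled by $\mu_{k-1}$, the Ricci--DeTurck flow that starts from this metric at time $t_k$ exists until time $t_{k-1}$. At that time it equals $\mu_{k-1}(\ga_{k-1}+v'_{k-1})$ for some $v'_{k-1}$ with $|v'_{k-1}|\leq\de$. If $K<\infty$, set also $v'_K:=0$. We have defined a map $(v_k)_{k\geq1}\mapsto(v_k')_{k\geq1}$ from $\mathcal V$ to itself.

This map is continuous, because $v'_{k-1}$ depends only on $v_1,\dots,v_k$ and the flow depends continuously on smooth data. For each fixed $k$, all derivatives of $\ga_k$ are bounded uniformly over $\mathcal V$, because the operators $P_r$ are smoothing. By Lemma \ref{interior} the same is true of $v_k'$. The image of our map is therefore relatively compact, and the Schauder--Tychonoff theorem provides a fixed point. At a fixed point, the flows on consecutive intervals $[t_k,t_{k-1}]$ join to give a single smooth flow. It satisfies \eqref{hit}, and the first estimate of \eqref{bounds} follows from Lemma \ref{onestep} since $|\ga_k-\ga_{k-1}|\leq Ca$.

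Now take a positive $t\in[t_k,t_{k-1}]$. The interval $[t/2,t]$ lies within stages $k$ and $k+1$, or within stage $k$ if $k=K$, so on it we have $|\mu_k^{-1}g-\ga_{k-1}|\leq Ca$. Set $\rho^2:=t/(2\mu_k)\leq Cr_k^2/a$. Then $\rho|\nabla\ga_{k-1}|+\rho^2\leq a$, and Lemma \ref{interior}, applied to $s\mapsto\mu_k^{-1}g(\mu_ks)$, gives the remaining estimates in \eqref{bounds}. In particular $|X|\leq Ca(\mu_kt)^{-1/2}$, and the integral of this bound over $[t_k,t_{k-1}]$ is at most $Cr_k$.
\end{proof}

\subsection{Steering the cascade}
\label{steer_sect}

We are left with a finite-dimensional problem: to choose waves that keep every cascade bounded while $\mu_k$ decreases.

For $G\in\cP$, let $w=(w_1,\dots,w_n)$ be the logarithms of the eigenvalues of $G$ relative to $g_0$, and set
$$m:=\frac1n\sum_iw_i,\qquad p:=\sum_i(w_i-m)^2 .$$
These are smooth functions on $\cP$, as they can be expressed through the traces of $\log(g_0^{-1}G)$ and its square. On the open set $\cC:=\{m>6\sqrt p\}$ we define
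\begin{equation}
\label{Phidef}
\Phi:=\frac{m^3}{m^2-36p}\geq m,\qquad\text{and we fix}\qquad S:=600n .
\end{equation}
In the variables $w$, the sublevel sets of $\Phi$ are shaped like teardrops, with their tips at the origin, which represents $g_0$. The subsets $\{m\geq\si,\ \Phi\leq S_1\}$ of $\cC$ are compact for $\si>0$, and
\begin{equation}
\label{eigen}
e^{5m/6}g_0\leq G\leq e^{7m/6}g_0\qquad\text{for }G\in\cC .
\end{equation}

For a smooth function $\Psi$ on $\cC$, write $\Psi'(H)$ and $\Psi''(H)$ for the first and second derivatives at $s=0$ of $\Psi(G\exp(sG^{-1}H))$. Since $W(G,\theta)=G\exp(a\sin\theta\,G^{-1}H)-a^2D+O(a^3)$, we have
\begin{equation}
\label{taylor}
\Psi(W(G,\theta))=\Psi(G)+a\sin\theta\,\Psi'(H)+a^2\big(\tfrac12\sin^2\theta\,\Psi''(H)-\Psi'(D)\big)+O(a^3),
\end{equation}
locally uniformly on $\cC$. The following lemma is the only place where we use $n\geq3$.

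\begin{lemma}
\label{waves}
Let $\si>0$ and $S_1\geq S$. There are finitely many waves $(f_i,H_i)$, $1\leq i\leq N$, supported in $\cC\cap\{m>\si\}$, and smooth functions $\beta_i\geq0$ on $\cC$, such that
\begin{enumerate}
\item[(i)] $\sum_i\beta_i\geq1$ on $\{m\geq2\si,\ \Phi\leq S_1+2\}$;
\item[(ii)] $m'(D_i)\geq\beta_i$ on $\cC$;
\item[(iii)] $\Phi'(H_i)=0$ and $\Phi'(D_i)-\frac12\max\{\Phi''(H_i),0\}\geq\beta_i$ on $\{\Phi\geq S\}$.
\end{enumerate}
\end{lemma}

Consider one step of a cascade built from these waves. That is, let $G$ lie in a fixed compact subset of $\cC$, let $\eta\in[0,a^2]$, and suppose that $|G^+-e^\eta W_i(G,\theta)|\leq\de$. Then $|G^+-G|\leq Ca$. Multiplication by $e^\eta$ adds $\eta$ to $m$ and leaves $p$ unchanged, and $\pl\Phi/\pl m=3y-2y^2$, where $y:=\Phi/m\geq1$. Hence \eqref{taylor} gives
\begin{align}
\label{stepm}
m(G^+)&\leq m(G)+a\sin\theta\,m'(H_i)-a^2\beta_i(G)+\eta+C\de,\\
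\label{steplow}
m(G^+)&\geq m(G)+\eta-C\de&&\text{if }m(G)\leq\si,\\
\label{stepPhi}
\Phi(G^+)&\leq\Phi(G)-a^2\beta_i(G)+\eta(3y-2y^2)+C\de&&\text{if }\Phi(G)\geq S .
\end{align}
The last estimate holds for every phase $\theta$, which is why we will obtain bounds at every point of $M$.

Multiplying $h$ by a large constant only changes $c_0$, so we may assume that $h$ takes values in $\cC\cap\{m\geq2\}$. Set $S_1:=\max\{S,\max_M\Phi(h)\}$. In the \emph{first phase} of the construction we cycle through the $N$ waves given by Lemma \ref{waves} with this $S_1$ and with $\si=1$, and we take $\eta_k=\eta:=a^2/(3N)$.

\medskip
\noindent{\bf Claim 1:} For small $a$, and however long the first phase lasts, every cascade takes values in $\cC$ and satisfies
$$m(\ga_k)\geq\tfrac12,\qquad\Phi(\ga_k)\leq\max\{S_1-k\eta,S\}+1 .$$

\begin{proof}[Proof of Claim 1]
Work at one point of $M$, and argue by induction on the number of completed cycles. If the claim holds at the start of a cycle, where the cascade has the value $G$, then the next $N$ values lie within $Ca$ of $G$, and hence in a fixed compact subset of $\cC$. By \eqref{steplow}, $m$ increases in any step that begins with $m\leq1$, so we always have $m\geq1-Ca$.

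If $\Phi(G)\geq S+\frac12$, then by \eqref{stepPhi} the change in $\Phi$ over the cycle is at most
$$-a^2\sum_i\beta_i(G)+\frac{a^2}3(3y-2y^2)+C\de .$$
When $m(G)\geq2$ we have $\sum_i\beta_i(G)\geq1$ and $3y-2y^2\leq1$. When $m(G)\leq2$ we have $y\geq2$, so $3y-2y^2\leq-2$. In both cases the change is at most $-\frac23a^2+C\de\leq-N\eta$. If instead $\Phi(G)<S+\frac12$, then $\Phi\leq S+\frac34$ at the end of the cycle. Thus $\Phi(\ga_k)\leq\max\{S_1-k\eta,S+\frac34\}$ whenever $N$ divides $k$, and the intermediate steps add at most $Ca$.
\end{proof}

Let $c_0:=e^{S_1}$. Given $c\geq c_0$, we end the first phase after $k_1:=\lceil\eta^{-1}\log c\rceil$ steps. Then $\Phi(\ga_{k_1})\leq S+1$, a bound that depends only on $n$, while $\mu:=\mu_{k_1}$ tends to $1/c$ as $a\downarrow0$. This already produces the inflation. It remains to bring the initial data close to $g_0$ in $L^p$.

Fix $\si\in(0,\frac14]$. In the \emph{second phase} we take $\eta_k=0$, and cycle through the $N'$ waves given by Lemma \ref{waves} with this $\si$ and with $S$ in place of $S_1$. We perform
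$$J:=\Big\lceil\frac{2(S+3)}{\si a^2}\Big\rceil$$
cycles, so that $K=k_1+N'J$. Constants may now depend on $\si$. By \eqref{steplow}, \eqref{stepPhi} and induction, after $l$ steps of the second phase every cascade satisfies
$$m\geq\si-Ca-Cl\de\qquad\text{and}\qquad\Phi\leq S+1+Cl\de .$$
Since $l\de\leq C\sqrt a$, for small $a$ it remains in the compact set
\begin{equation}
\label{K2}
\{m\geq\si/2,\ \Phi\leq S+2\}.
\end{equation}
Together with Claim 1, this verifies the hypothesis of Proposition \ref{shadow}, with $\cK$ independent of $a$. Let $(\ga_k)$ and $g(t)$ be the cascade and the flow that it provides.

\medskip
\noindent{\bf Claim 2:} For small $a$, there is $k\in[k_1,K]$ with $\vol\{m(\ga_k)\geq2\si\}\leq\si\vol(M)$.

\begin{proof}[Proof of Claim 2]
Let $I_k$ be the mean value of $m(\ga_k)$ over $M$. During the second phase, $0\leq I_k\leq S+2$. We integrate \eqref{stepm}, with $G=\ga_{k-1}$ and $\theta=f_k/r_k$. The coefficient $\phi:=m'(H_k)$, evaluated along $\ga_{k-1}$, is supported where $|df_k|\geq1/C$, and satisfies $|\phi|+|\nabla\phi|\leq C/r_{k-1}$. Therefore
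$$\int_M\phi\sin(f_k/r_k)=r_k\int_M\cos(f_k/r_k)\,\mathrm{div}\Big(\frac{\phi\nabla f_k}{|\nabla f_k|^2}\Big)=O(a^{60}).$$
Summing over a cycle that starts from $\ga_k$, and using Lemma \ref{waves}(i), we find that
$$I_{k+N'}\leq I_k-a^2\,\frac{\vol\{m(\ga_k)\geq2\si\}}{\vol(M)}+C\de .$$
If the claim were false, each cycle would lower $I_k$ by at least $\si a^2/2$. The total decrease would be at least $S+3$, which is impossible.
\end{proof}

With $k$ as in Claim 2, we have $\mu_k=\mu$. Define
$$\tilde g(t):=\mu^{-1}g(t_k+\mu t),\qquad 0\leq t\leq\tau:=(t_0-t_k)/\mu .$$
By \eqref{hit}, $|\tilde g(0)-\ga_k|\leq\de$. By \eqref{eigen} and \eqref{K2},
$$e^{5\si/12}g_0\leq\ga_k\leq e^{700n+3}g_0,$$
so $g_0\leq\tilde g(0)\leq\La g_0$ when $a$ is small. Outside the set in Claim 2 we also have $\ga_k\leq e^{3\si}g_0$, and hence
$$\|\tilde g(0)-g_0\|_{L^1}\leq C(n)\,\si\vol(M).$$
At the other end of the time interval, \eqref{hit} gives $|\tilde g(\tau)-\mu^{-1}h|\leq\mu^{-1}\de$. Thus, as $a\downarrow0$ with $\si$ fixed, we have $\tau\to0$ and $\tilde g(\tau)\to c\,h$ uniformly. The quantities $\sup t|\Rm_{\tilde g(t)}|$ and $\int\sup|X|\,dt$ tend to zero by Proposition \ref{shadow}. Proposition \ref{key_prop} follows on choosing $\si_j\to0$ and then $a_j$ sufficiently small.
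\qed

\section{Proofs of lemmas}
\label{proofs_of_lemmas}

We begin with the choice of waves.

\begin{proof}[Proof of Lemma \ref{waves}]
Fix $G$ in the compact set $Z:=\{m\geq2\si,\ \Phi\leq S_1+2\}$. Order the $w_i$ so that $w_1$ is the largest, and choose a $G$-orthonormal coframe with $g_0=\sum_ie^{-w_i}\omega^i\otimes\omega^i$. We take $\xi=\omega^1$ and $H=\sum_ib_i\,\omega^i\otimes\omega^i$. The curve $G\exp(sG^{-1}H)$ then corresponds to the straight line $w+sb$, so we may compute with $m$ and $\Phi$ as functions on $\R^n$. Write $\mathbf 1=(1,\dots,1)$ and decompose $b=\bar b\mathbf 1+b^\perp$ orthogonally. Likewise $w=m\mathbf 1+w^\perp$, with $|w^\perp|^2=p$.

Suppose first that $\Phi_0:=\Phi(G)\geq S$. We claim that $b$ can be chosen so that
\begin{equation}
\label{want}
\Phi'(H)=0,\qquad \Phi'(D)>\tfrac12\max\{\Phi''(H),0\},\qquad m'(D)>0 .
\end{equation}
Consider the function
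$$F:=m^3\Big(\frac1{\Phi_0}-\frac1\Phi\Big)=36p-m^2+\frac{m^3}{\Phi_0}.$$
At $w$, the differentials of $F$ and $\Phi$ agree up to a positive factor, and their Hessians agree up to the same factor on the kernel of $dF$. By \eqref{Ddiag}, it is therefore enough to arrange that
\begin{equation}
\label{want2}
dF(b)=0,\qquad\tfrac18\big(|b|^2-2b_1^2\big)\pl_1F>\tfrac12\max\{d^2F(b,b),0\},
\end{equation}
together with $|b|^2>2b_1^2$ and $b_1\bar b\geq0$.

Set $\nu:=m/\Phi_0\in(0,1]$, so that $36p=(1-\nu)m^2$. The entries of $w^\perp$ sum to zero, so the largest of them is at least $\sqrt p/n$. Consequently
\begin{equation}
\label{dF}
\pl_1F=72(w_1-m)+\frac mn(3\nu-2)\geq\frac mn\big(12\sqrt{1-\nu}+3\nu-2\big)\geq\frac mn ,
\end{equation}
while
\begin{equation}
\label{ddF}
d^2F(b,b)=72|b^\perp|^2+(6\nu-2)\bar b^2 .
\end{equation}

If $\nu\geq\frac12$, then $m\geq300n$. Because $n\geq3$, there is a nonzero $b$ with $b_1=0$ and $dF(b)=0$. By \eqref{dF} and \eqref{ddF}, the left-hand side of the inequality in \eqref{want2} is at least $\frac{300}8|b|^2$, and the right-hand side is at most $36|b|^2$.

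If $\nu<\frac12$, we oscillate almost along the ray through the tip. Take
$$b:=m\mathbf 1+\frac{2-3\nu}{2-2\nu}\,w^\perp .$$
Then $dF(b)=72\,\frac{2-3\nu}{2-2\nu}\,p+(3\nu-2)m^2=0$. Since $|b^\perp|\leq\sqrt p\leq m/6$, every entry of $b$ lies between $\frac56m$ and $\frac76m$, and
$$|b|^2-2b_1^2\geq\Big(n-\frac{49}{18}\Big)m^2\geq\frac{m^2}4,\qquad d^2F(b,b)\leq6\nu m^2 .$$
The left-hand side of the inequality in \eqref{want2} is now at least $m^3/(32n)$, and the right-hand side is at most $3m^3/\Phi_0\leq m^3/(200n)$. This proves \eqref{want} in both cases.

Choose $f\in C^\infty(M)$ with $df=\omega^1$ at the base point of $G$. The linear forms $\Phi'$ are nonzero near $G$, by \eqref{dF}, so their kernels form a smooth vector bundle there. We can thus extend $H$ smoothly to a neighbourhood of $G$ in $\cC\cap\{m>\si\}$, keeping $\Phi'(H)=0$. After shrinking the neighbourhood, $df\neq0$ on it, and the strict inequalities in \eqref{want} hold on it with a uniform margin $\kappa>0$. Let $\zeta$ be a cut-off function supported in this neighbourhood with $\zeta(G)=1$. As $D$ and $\Phi''(H)$ are quadratic in $H$, the wave $(f,\zeta H)$ satisfies (ii) and (iii) with $\beta=\kappa\zeta^2$.

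If instead $\Phi(G)<S$, we take any nonzero $b$ with $b_1=0$, so that $m'(D)>0$. We extend $H$ arbitrarily and cut off in a small neighbourhood contained in $\{m>\si,\ \Phi<S\}$. Then (ii) holds as before and (iii) is trivial.

Finitely many of the sets $\{\zeta\neq0\}$ cover $Z$. Multiplying the corresponding maps $H_i$ by a large constant, and the $\beta_i$ by its square, gives (i).
\end{proof}

In the two remaining proofs we use the following coordinates. Given $x\in M$ and a small scale $r$, take $g_0$-normal coordinates at $x$, and change them linearly so that the matrix of $\ga(x)$ is the identity $I$. Since $\ga(x)\in\cK$, this alters norms by a bounded factor. Then divide the coordinates by $r$ and the time by $r^2$, keeping the values of the functions $g_{ij}$ unchanged. We call the result the \emph{coordinates $(y,t)$ at scale $r$}. Equation \eqref{local} retains its form, and the rescaled Christoffel symbols satisfy $|\Gamma|\leq Cr^2|y|$ and $|\pl^l\Gamma|\leq C_lr^2$ for $l\geq1$. We write $\cL:=\pt-g^{kl}\pl_k\pl_l$.

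\begin{proof}[Proof of Lemma \ref{interior}]
This is the usual Bernstein argument. In coordinates at scale $\rho$, the matrix $u:=g-I$ is $O(\ep)$ on a unit parabolic cylinder, as are $\Gamma$ and each of its derivatives. For small $\ep_0$, equation \eqref{local} and its derivative give
$$\cL|u|^2\leq-|\pl u|^2+C\ep^2,\qquad
\cL|\pl u|^2\leq-|\pl^2u|^2+C\big(|\pl u|^4+|\pl u|^2+\ep^2\big).$$
Set $Y:=\ep^{-4}(A\ep^2+|u|^2)|\pl u|^2$. The cross term in $\ep^4\cL Y$ is bounded by $C\ep|\pl u|^2|\pl^2u|$, which is at most $A\ep^2|\pl^2u|^2+\frac14|\pl u|^4$ once $A$ is large. With $A$ fixed and $\ep_0$ small, we obtain $\cL Y\leq-Y^2/C+C$. The maximum principle with a cut-off function yields $Y\leq C$, that is $|\pl u|\leq C\ep$, on a smaller cylinder. There $|\cL u|\leq C\ep$, and the higher estimates follow from interior $W^{2,p}$ and Schauder theory.
\end{proof}

\begin{proof}[Proof of Lemma \ref{onestep}]
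Fix $x\in M$ and use coordinates at scale $r$ on the ball $|y|\leq a^{-10}$. The rescaled final time is $T:=1/a$.

\emph{Step 1: an approximate solution.} Freeze $H$, $q$, $B$ and $D$ at their values at $\ga(x)$. Let $\xi:=df(x)$, $\theta:=f(x)/r+\xi\cdot y$ and $s:=|\xi|^2t$, and define $\hat g:=I+aA_1+a^2A_2$, where
\begin{align*}
A_1&:=e^{-s}\sin\theta\,H,\\
A_2&:=-\tfrac14e^{-2s}(q+B)+\tfrac14\cos2\theta\,\big[(e^{-2s}-e^{-4s})(q-B)-e^{-4s}H^2\big].
\end{align*}
If $\ga(x)$ is outside the support of the wave, this is to be read as $\hat g=I$; otherwise $|\xi|$ is bounded above and away from zero. One checks that $(\pt-\Delta)A_1=0$ and
$$(\pt-\Delta)A_2=|\xi|^2e^{-2s}\big(\sin^2\theta\,B+\cos^2\theta\,q\big)=-(A_1)_{kl}\pl_k\pl_lA_1+Q_I(\pl A_1).$$
Hence there is a uniform $\kappa>0$ such that
\begin{equation}
\label{approx}
\begin{gathered}
|\hat g-I|+|\pl\hat g|+|\pl^2\hat g|\leq Cae^{-\kappa t},\\
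\big|\pt\hat g-\hat g^{kl}\pl_k\pl_l\hat g-Q_{\hat g}(\pl\hat g)\big|\leq Ca^3e^{-\kappa t}.
\end{gathered}
\end{equation}
At $t=0$ we have $A_2=\frac12\sin^2\theta\,H^2-D$, so $\hat g(0)=W(\ga(x),\theta)$.

On our ball, $\ga=I+O(a^{40})$ and $f/r=\theta+O(a^{30})$. Also $P_rv=\tilde\varrho*v+O(a^{30})$, where $\tilde\varrho$ is the mollifier $\varrho$ after the linear change of coordinates. The difference $u:=g-\hat g$ therefore satisfies
\begin{equation}
\label{u0}
u(0)=v-\tilde\varrho*v+O(a^{30}).
\end{equation}

\emph{Step 2: existence and a first bound.} Suppose that the flow exists, with $|g-\ga|\leq\sqrt a$ on all of $M$, up to some rescaled time $T'\leq T$. This is true for small $T'$. Then $|u|\leq C\sqrt a$ and $|E|\leq Ca^{30}(1+|\pl g|)$ on our ball. Subtracting \eqref{approx} from \eqref{local} gives
\begin{equation}
\label{Lu}
|\cL u|\leq C|\pl u|^2+Cae^{-\kappa t}\big(|u|+|\pl u|+a^2\big)+Ca^{30}.
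\end{equation}
Now $\cL|u|^2=2\langle u,\cL u\rangle-2g^{kl}\langle\pl_ku,\pl_lu\rangle$. Using the smallness of $u$, Young's inequality and $a^5=\de^2$, we deduce that
\begin{equation}
\label{Lu2}
\cL|u|^2\leq-|\pl u|^2+Ce^{-\kappa t}\big(a|u|^2+\de^2\big)+Ca^{30}.
\end{equation}
The term $Cae^{-\kappa t}|u|^2$ is removed by an integrating factor lying between $\frac12$ and $1$. We may then compare with
$$C\de^2(2-e^{-\kappa t})+Ca^{30}t+a^{20}(|y|^2+4nt),$$
which for large $C$ is a supersolution that dominates at $t=0$, by \eqref{u0}, and on $|y|=a^{-10}$. The maximum principle gives
\begin{equation}
\label{ubound}
|u|\leq C\de\qquad\text{for }|y|\leq1/a,\ 0\leq t\leq T' .
\end{equation}
Setting $y=0$ and recalling that $x$ was arbitrary, we obtain
\begin{equation}
\label{global}
|g-\ga|\leq Cae^{-\kappa t}+C\de\qquad\text{on }M\times[0,T'].
\end{equation}
For small $a$ this strictly improves our assumption. While the assumption holds, Lemma \ref{interior} bounds all derivatives of $g$ away from $t=0$, so the flow cannot become singular. By continuity we may take $T'=T$, which proves the existence statement and the first estimate of the lemma.

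\emph{Step 3: the error at the final time.} We show that $|g(T)-\ga|=o(\de)$ as $a\downarrow0$, uniformly in all the data and in $x$. By \eqref{approx}, it suffices to show that $u(0,T)/\de\to0$ along an arbitrary sequence of data and points with $a\to0$. Define
$$U(z,\tau):=\de^{-1}u(\sqrt T z,T\tau),\qquad|z|\leq a^{-1/2},\quad\tau\in[0,1].$$
These functions are uniformly bounded, by \eqref{ubound}.

The estimates \eqref{Lu} and \eqref{Lu2} remain valid when $\cL$ is replaced by the divergence form operator $\pt-\pl_k(g^{kl}\pl_l\,\cdot\,)$, because $|\pl g|\leq|\pl u|+Cae^{-\kappa t}$. In the variables $(z,\tau)$ they imply
\begin{align}
\label{U1}
\big|\pl_\tau U-\pl_k(g^{kl}\pl_lU)\big|&\leq C\sqrt a\,\big(|\pl U|^2+Te^{-\kappa T\tau}+1\big),\\
\label{U2}
\pl_\tau|U|^2-\pl_k(g^{kl}\pl_l|U|^2)&\leq-|\pl U|^2+C\big(Te^{-\kappa T\tau}+1\big).
\end{align}
Multiplying \eqref{U2} by the square of a cut-off function in $z$ and integrating by parts shows that $\pl U$ is bounded in $L^2(B_R\times[0,1])$ for every $R$. The right-hand side of \eqref{U1} therefore tends to zero in $L^1(B_R\times[0,1])$. So does $(g^{-1}-I)\pl U$, because $|g-I|\leq Ca$.

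At $\tau=0$, equation \eqref{u0} shows that $U(\cdot,0)\to0$ in the sense of distributions. Indeed $v/\de$ is bounded, and the mollification, which now takes place at scale $T^{-1/2}\to0$, can be moved onto the test function.

At $\tau=1$ we have a gradient bound. By \eqref{global}, $|g-\ga|\leq C\de$ on $M$ for rescaled times in $[T/2,T]$. Lemma \ref{interior} with $\rho^2=r^2T/2$, together with \eqref{approx}, then gives $|\pl U(\cdot,1)|\leq C$.

Passing to a subsequence, $U$ converges weakly-$*$ to a bounded function $U_\infty$ on $\R^n\times[0,1]$, and $U(\cdot,1)$ converges locally uniformly to a bounded continuous function $V$. The facts just established give
$$\int_{\R^n}V\psi(\cdot,1)=\int_0^1\!\!\int_{\R^n}U_\infty\,(\pl_\tau+\Delta)\psi$$
for every $\psi\in C_c^\infty(\R^n\times[0,1])$. By boundedness, the identity extends to rapidly decreasing $\psi$. Taking $\psi$ to solve the backward heat equation with arbitrary final data in $C_c^\infty(\R^n)$, we conclude that $V\equiv0$. Hence $U(0,1)\to0$, as required.
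\end{proof}

\section{Ricci flows emerging from a point}
\label{pointsect}

Claim 1 places no limit on the length of the first phase. Letting it run forever gives the following result, from which we will deduce Theorem \ref{pointthm}.

\begin{thm}
\label{pointstrong}
Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n\geq3$. For every sufficiently small $\al>0$ there is a smooth Ricci--DeTurck flow $\tilde g_\al(t)$, $t\in(0,t_\al]$, such that, writing $\mu(t):=(t/t_\al)^\al$,
\begin{equation}
\label{power}
\La^{-1}\mu(t)g_0\leq\tilde g_\al(t)\leq\La\mu(t)g_0,\qquad
|\nabla^l\tilde g_\al(t)|\leq C_l\,\mu(t)\Big(\frac{\mu(t)}t\Big)^{l/2}
\end{equation}
for all $l\geq1$. Moreover $|\Rm_{\tilde g_\al(t)}|\leq\ep_\al/t$ and $|\tilde g_\al(t_\al)-g_0|\leq\ep_\al$, where both $t_\al$ and $\ep_\al$ tend to zero as $\al\downarrow0$.
\end{thm}

\begin{proof}
In Section \ref{steer_sect} take $h=e^2g_0$, so that $m(h)=\Phi(h)=2$ and $S_1=S$, and use only the first phase, with $K=\infty$. By Claim 1, every cascade stays in $\{m\geq\frac12,\ \Phi\leq S+1\}$. Proposition \ref{shadow} provides a flow $g(t)$ on $(0,t_0]$.

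In this case $\mu_k=e^{-k\eta}$ and $t_k=t_0(e^{-\eta}a^{120})^k$. Hence
$$\mu_k=(t_k/t_0)^\al,\qquad\text{where}\qquad\al:=\frac\eta{\eta+120\log(1/a)} .$$
This exponent is a continuous positive function of $a$ that tends to zero with $a$, so it takes every sufficiently small positive value. For $t\in[t_k,t_{k-1}]$, the number $(t/t_0)^\al$ lies between $\mu_k$ and $e^\eta\mu_k$. By \eqref{eigen} we have $e^{5/12}g_0\leq\ga_k\leq e^{700n+2}g_0$. All the assertions now follow from \eqref{hit} and \eqref{bounds} on setting $\tilde g_\al(t):=e^{-2}g(e^2t)$ and $t_\al:=e^{-2}t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointthm}]
Apply Theorem \ref{pointstrong} with $g_0=h(0)$. Pull back $\tilde g_\al$ by the flow of $-X$, normalised to be the identity at time $t_\al$, to obtain a Ricci flow on $(0,t_\al]$. Its final metric converges uniformly to $h(0)$ as $\al\downarrow0$. Exactly as in Section \ref{reduction_sect}, Theorem \ref{stability} shows that this Ricci flow extends to $(0,T]$, and that it converges to $h$ after being pulled back by a time-independent diffeomorphism.
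\end{proof}

\begin{cor}
\label{euclid}
Let $n\geq3$ and $\ep>0$. For every sufficiently small $\al>0$ there is a smooth Ricci--DeTurck flow $g(t)$ on $\R^n\times(0,\infty)$, with Euclidean background, such that
$$\La^{-1}t^\al I\leq g(t)\leq\La\,t^\al I,\qquad|\pl^lg(t)|\leq C_l\,t^{\al-l(1-\al)/2},\qquad|\Rm_{g(t)}|\leq\frac\ep t .$$
In particular, $g(1)$ is uniformly equivalent to the Euclidean metric and has bounded derivatives of all orders, but its flow is immortal and tends to infinity uniformly on $\R^n$.
\end{cor}

\begin{proof}
Apply Theorem \ref{pointstrong} to a flat torus, with $\ep_\al\leq\ep$, and lift to $\R^n$. For $A>1$ define $\ell>0$ by $\ell^2=t_\al A^{1-1/\al}$. The matrix-valued function
$$(x,t)\mapsto A\,\tilde g_\al(\ell x,\ell^2t/A)$$
is a Ricci--DeTurck flow on $\R^n\times(0,A^{1/\al}]$. Since $A\,\mu(\ell^2t/A)=t^\al$, it satisfies the asserted estimates, by \eqref{power}. A subsequence converges smoothly locally as $A\to\infty$.
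\end{proof}

\begin{rmk}
\label{powerrmk}
Theorem \ref{pointstrong} also quantifies the failure of smoothing. For small $s>0$, set $\kappa:=\mu(s)/s$ and consider the flow
$$t\mapsto\mu(s)^{-1}\tilde g_\al(s+\mu(s)t).$$
Its initial metric lies between $\La^{-1}g_0$ and $\La g_0$ and has $|\Rm|\leq\ep_\al\kappa$. At time $t$ it is bounded below by $\La^{-1}(1+\kappa t)^\al g_0$. Both $\kappa$ and the length of the time interval tend to infinity as $s\downarrow0$. Thus any upper bound for the volume in terms of the initial bi-Lipschitz constant and an initial curvature bound $\kappa$ must grow at least like $(\kappa t)^{n\al/2}$, as announced in Remark \ref{sharp_rmk}.
\end{rmk}

\end{document}
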